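\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\hw}{\widehat{w}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }

\title[Sparse Hamiltonian graphs]{The number of Hamiltonian graphs\\ with a linear number of edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a factor $\e^{o(n)}$, the number of Hamiltonian graphs on $n$ labelled vertices with average degree $c$, for every $c>2$. We do the same for the probability that $G(n,\lambda/n)$ is Hamiltonian, for every $\lambda>0$. The exponential rates are explicit, and the first-moment bound turns out to be sharp precisely when $c\le 5/2$. The main step is to realise the kernel of a Hamiltonian graph as the \emph{giant piece} that remains of a larger, suitably tuned configuration model once its local obstructions to Hamiltonicity are removed. A modification of few edges then turns approximate $2$-factors into Hamilton cycles.
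\end{abstract}

\maketitle

\section{Introduction and results}

How many graphs are Hamiltonian? This is a classical question of graphical enumeration \cite{HP}. When there are many edges, random graph theory gives the asymptotic answer: almost all graphs with $n$ vertices and at least $(\frac12+\varepsilon)n\log n$ edges are Hamiltonian \cite{KS,Posa}. With a linear number of edges, Hamiltonicity is still typical in several models that forbid vertices of degree less than three \cite{AF,BCFF,RW}.

Without such a restriction, only an exponentially small proportion of the graphs with a linear number of edges are Hamiltonian. There are two natural upper bounds on their number. One counts graphs together with a Hamilton cycle, and so overcounts graphs with many such cycles. The other counts graphs of minimum degree at least two, and so ignores obstructions such as three vertices of degree two with a common neighbour. In this paper, we find the true exponential order at every density. We build on the idea by which Bell, Donderwinkel and van der Hofstad \cite{BDH} count connected graphs with given degrees, namely to find the graphs of interest as the giant of a larger random graph.

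\subsection{Model and results}

Let $H(n,m)$ be the number of simple graphs on $[n]=\{1,\dots,n\}$ that have $m$ edges and contain a Hamilton cycle.

\head{The exponential rate.}
For $s>0$, let $a$ be the unique positive root of the quadratic equation
\begin{equation}\label{eq:a}
(a+s)^2=a\big((1+a)\e^s-1\big),\qquad\text{and put}\qquad z=\frac{a^3\e^s}{2(a+s)} .
\end{equation}
By Lemma \ref{lem:mono} below, $s\mapsto s+z$ is an increasing bijection from $(0,\infty)$ to $(\frac12,\infty)$. For $\lambda>\frac12$, we define $s,a,z$ by \eqref{eq:a} and $s+z=\lambda$. For $0<\lambda\le\frac12$, we put $s=0$, $a=\sqrt{2\lambda}$ and $z=\lambda$. In both cases, let
\begin{equation}\label{eq:Phi}
c(\lambda)=\lambda+\frac{a(a+2s)}{\lambda},\qquad
\Phi(\lambda)=z+\log\frac{\lambda(a+s)}{a}-\frac{c(\lambda)}2 .
\end{equation}
For $\lambda\le\frac12$, these reduce to $c(\lambda)=2+\lambda$ and $\Phi(\lambda)=\log\lambda-1+\lambda/2$.

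\begin{theorem}[Number of sparse Hamiltonian graphs]\label{thm:count}
The map $\lambda\mapsto c(\lambda)$ is an increasing bijection from $(0,\infty)$ to $(2,\infty)$. If $2m/n\to c(\lambda)$ as $n\to\infty$, then
\[
H(n,m)=\Big(\frac n\lambda\Big)^m\e^{\Phi(\lambda)n+o(n)} .
\]
\end{theorem}

\begin{theorem}[Probability of Hamiltonicity]\label{thm:prob}
For every $\lambda>0$, as $n\to\infty$,
\[
\prob\big(G(n,\lambda/n)\text{ is Hamiltonian}\big)=\e^{(\Phi(\lambda)-\lambda/2)n+o(n)} .
\]
\end{theorem}

\head{A uniform Hamiltonian graph.}
The change of formula at average degree $c(\frac12)=\frac52$ reflects a change in the number of Hamilton cycles.

\begin{corollary}[Vertices of degree two and number of Hamilton cycles]\label{cor:structure}
Let $2m/n\to c=c(\lambda)$, and let $G_n$ be uniform among the Hamiltonian graphs on $[n]$ with $m$ edges.
\begin{enumerate}
\item[(a)] The proportion of vertices of degree two in $G_n$ converges in probability to $a(a+s)\e^{-z}/(2\lambda)$.
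\item[(b)] The expected number of Hamilton cycles in $G_n$ is $\e^{o(n)}$ if $c\le\frac52$, and is exponentially large if $c>\frac52$.
\end{enumerate}
\end{corollary}

\begin{remark}[Relation to planted cycles]
The value $\frac12$ is known as the threshold for almost exact recovery of a $2$-factor planted in $G(n,\lambda/n)$; see Sicuro and Zdeborov\'a \cite{SZ} and Gaudio, Sandon, Xu and Yang \cite{GSXY}. The range $c\le\frac52$ of Theorem \ref{thm:count} is the enumerative counterpart of that threshold. Our main contribution is the range $c>\frac52$, in which, to our knowledge, the exponential order was not known for any $c$.
\end{remark}

\subsection{Overview of the proof}

A Hamilton cycle uses both edges at a vertex of degree two. A vertex with two forced edges cannot use its other edges, and discarding these may force further edges. We record such deductions by messages along the edges. Graphs with prescribed message statistics are easy to count from above. The difficulty is to know which statistics most Hamiltonian graphs have. Maximising the upper bound does not help, since every $2$-factor defines consistent messages, so that the maximum is at least the first moment.

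\head{The giant of a larger graph.}
In a larger random graph, the deductions overload some vertices with three forced edges. We remove these vertices, together with those that are then left with at most two edges. A giant piece remains, whose message statistics can be read off from a branching process. We show that this piece can be exchanged for any graph of the same size in which the deductions cause no contradiction, and that the exchange can be undone at a subexponential cost. Hence there are not many more such graphs than there are typical giants.

\head{Kernels and the choice of parameters.}
The removed vertices leave forced half-edges on the giant. The natural objects are therefore \emph{kernels}, which carry such half-edges, and which also arise from Hamiltonian graphs by deleting the vertices of degree two. For each shape of kernel, either the larger graph can be tuned to produce it, or the first moment is sharp. We prove a matching lower bound that is accurate to first order at nearby shapes. The dominant shape is thus a stationary point of an explicit function, and this leads to \eqref{eq:a}.

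\subsection{Discussion and open problems}

\head{Related methods.}
Before \cite{BDH}, van der Hofstad and Spencer \cite{HS} used the giant component to count connected graphs with a given number of edges. Our deductions are the $2$-factor version of Karp--Sipser leaf removal \cite{KaSi}, as in Frieze's greedy algorithm \cite{Frieze}. Counting graphs along with their messages is the approach of \cite{CCKS} to the $k$-core, and rests on the coloured configuration model of \cite{BC}. Apart from standard facts, we use one external result, on maximum allocations in locally tree-like graphs \cite{LLM,Lelarge}. It is stated as Theorem \ref{thm:LLM}.

\head{Sharper asymptotics and structure.}
Our method does not identify the subexponential factor in Theorem \ref{thm:count}. It would also be interesting to find the local limit of $G_n$, and the typical, rather than the expected, number of its Hamilton cycles when $c>\frac52$.

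\head{Organisation.}
Section \ref{sec:kernels} introduces kernels and messages. The upper and lower bounds for kernels are proved in Sections \ref{sec:upper} and \ref{sec:lower}, and the main results in Section \ref{sec:completion}. Three statements of calculus are postponed to Section \ref{sec:calculus}. Throughout, $o_\varepsilon(1)$ denotes a quantity that tends to $0$ when first the size of the graph tends to infinity and then $\varepsilon\searrow0$.

\section{Kernels and messages}\label{sec:kernels}

\head{Kernels.}
A \emph{configuration} of size $(v,\ell,k)$ is a map from the set $[2\ell+k]$ of half-edges to the set $[v]$ of vertices. For $i\le\ell$, the half-edges $2i-1$ and $2i$ are \emph{partners} and form an edge. The last $k$ half-edges have no partner and are called \emph{stubs}. A \emph{kernel} is a configuration with at least three half-edges at each vertex. The \emph{weight} of a family $\cF$ of configurations of size $(v,\ell,k)$ is
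\[
w(\cF)=\frac{|\cF|}{v!\,2^\ell\,\ell!\,k!}.
\]
A \emph{partial factor} consists of all stubs and some edges, and has at most two half-edges at each vertex. Its \emph{deficiency} is $2v$ minus its number of half-edges. It is a \emph{factor} if its deficiency is zero.

\head{Messages.}
Suppose that each half-edge \emph{receives} a message in $\{0,1,*\}$, where stubs always receive $1$. One should read $1$ as forced, $0$ as forbidden and $*$ as undecided. Along a half-edge, its vertex then \emph{sends}
\begin{itemize}
\item $0$, if at least two of its other half-edges receive $1$;
\item $1$, if at most one of its other half-edges receives a non-zero message;
\item $*$, otherwise.
\end{itemize}
In \emph{the iteration}, all half-edges except the stubs receive $*$ at time $0$, and at time $t+1$ each of them receives what was sent along its partner at time $t$. By induction, a message that has become $0$ or $1$ never changes again.

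A \emph{labelling} is any assignment of received messages. The \emph{type} $(h,i,j,l)$ of a vertex lists its number of stubs and its numbers of other half-edges that receive $1$, $*$ and $0$. A type is \emph{admissible} if
\[
h+i\le 2\le h+i+j\qquad\text{and}\qquad h+i+j+l\ge3 .
\]
A vertex is \emph{good} if its type is admissible and each message that it sends along an edge equals the label at the other end. A labelling is \emph{consistent} if all vertices are good, and a kernel is \emph{feasible} if it has a consistent labelling. A kernel with a factor is feasible: label the half-edges of the factor by $1$ and all others by $0$.

A half-edge with label $\xi$ whose partner has label $\xi'$ has \emph{colour} $(\xi,\xi')$. Let $N_{\xi\xi'}=N_{\xi'\xi}$ count these half-edges. For each vertex $u$, prescribe the vector $c_u$ of its numbers of stubs and of half-edges of each colour, and write $c_u!$ for the product of the factorials of the entries. The labelled configurations with these data have weight
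\begin{equation}\label{eq:coloured}
\frac{P(N)}{v!\prod_u c_u!},\qquad\text{where}\qquad
P(N)=\prod_\xi (N_{\xi\xi}-1)!!\prod_{\{\xi,\xi'\}\colon\xi\ne\xi'}N_{\xi\xi'}! .
\end{equation}
Up to a polynomial factor, $P(N)$ equals $\prod_{\xi,\xi'}(N_{\xi\xi'}/\e)^{N_{\xi\xi'}/2}$.

\head{Tunings.}
A \emph{tuning} is a triple $(a,s,\kappa)$ with $a,\kappa>0$, $s\ge0$ and
\begin{equation}\label{eq:tuning}
s=\kappa\big((1+a)\e^s-1-a-s\big).
\end{equation}
For $s=0$ this equation is void, and we require $\kappa a\le1$ instead. We do not assume \eqref{eq:a}. To a tuning we associate
\begin{equation}\label{eq:params}
\begin{gathered}
b=a+s,\qquad z=\tfrac12\kappa a^2\e^s,\qquad y=\kappa\e^{-z},\\
q=\kappa b(1-\e^{-z}),\qquad d=a-q,\qquad \rho=\kappa^2ab\,\e^s .
\end{gathered}
\end{equation}
The function
\[
\psi(t)=a+\kappa\big((1+t)\e^{b-t}-1-b\big)
\]
is decreasing on $[0,\infty)$, and $\psi(a)=b$ and $\psi(b)=a$. The next lemma is proved in Section \ref{sec:calculus}.

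\begin{lemma}[Fixed points of the message recursion]\label{lem:psi}
Let $s>0$ and $\Theta=\psi\circ\psi$. Then $\Theta$ has exactly three fixed points $a<t^*<b$ in $[0,b]$. Moreover, $\Theta(t)>t$ on $[0,a)$, $\Theta(t)<t$ on $(a,t^*)$, and $\rho=\Theta'(a)<1$.
\end{lemma}

Every tuning thus has $\rho\le1$. Hence $q<\kappa bz=\rho a/2<a$, so that $d>0$. We give each admissible type the mass
\[
\nu(h,i,j,l)=y\,\frac{d^hq^is^jz^l}{h!\,i!\,j!\,l!},
\]
and we write $r_1=q$, $r_*=s$ and $r_0=z$.

\begin{lemma}[The masses are balanced]\label{lem:balance}
Under $\nu$, the non-stub half-edges that receive $\xi$ and send $\xi'$ have total mass $r_\xi r_{\xi'}$, except that this mass is $0$ when $\{\xi,\xi'\}=\{0,1\}$. The total masses of vertices, edges and stubs are
\[
V=s+z-\tfrac12yb^2,\qquad E=\tfrac12\big((b-d)^2+2sz+z^2\big),\qquad S=d(b-d).
\]
\end{lemma}

\begin{proof}
Removing a marked half-edge from an admissible type extracts a factor $r_\xi$, or a factor $d$ for a stub. The remainder has at least two half-edges, at most two messages $1$, and at least one non-zero message. The remainders that send $0$, $*$ and $1$ have total masses
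\[
\tfrac12ya^2\e^{s+z}=z,\qquad y\e^z\big((1+a)\e^s-1-b\big)=s,\qquad yb(\e^z-1)=q .
\]
Restoring the half-edge gives an admissible type unless $\{\xi,\xi'\}=\{0,1\}$. Since $q+s=b-d$, this proves all claims except the formula for $V$. For the latter, the types with $h+i\le2\le h+i+j$ have mass $s+z$, and those among them of degree two have mass $yb^2/2$.
\end{proof}

The \emph{shape} of a tuning is the pair $\delta=(2E+S)/V>3$ and $\sigma=S/V\in(0,2)$. If $s=0$, then under $\nu/V$ the variables $h=2-i$ and $l$ are independent, $h$ is $\Bin(2,\sigma/2)$, and $l$ is Poisson$(z)$ conditioned to be positive. In this case,
\begin{equation}\label{eq:planted}
\delta-2=\frac z{1-\e^{-z}},\qquad 2-\sigma=2\kappa(1-\e^{-z}),\qquad \rho=(2-\sigma)(\delta-2).
\end{equation}
The following proposition is also proved in Section \ref{sec:calculus}.

\begin{proposition}[Every shape can be tuned]\label{prop:cover}
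Each $(\delta,\sigma)\in(3,\infty)\times(0,2)$ is the shape of a tuning.
\end{proposition}

\head{Counting typical kernels.}
Fix a tuning, and let $L\to\infty$ be a scale parameter. We normalise the weight of a family of size $(v,\ell,k)$ as
\begin{equation}\label{eq:norm}
\hw(\cF)=w(\cF)\,L^{v-\ell}y^vd^k\e^{-L(V-E)} .
\end{equation}
Call a kernel \emph{$\varepsilon$-typical} if its size is within $\varepsilon L$ of $L(V,E,S)$ in each coordinate, and it has a labelling with the following properties: only messages with $r_\xi>0$ occur, all but $\varepsilon L$ vertices are good, and each $N_{\xi\xi'}$ is within $\varepsilon L$ of $L$ times the mass in Lemma \ref{lem:balance}.

\begin{lemma}[Number of typical kernels]\label{lem:typical}
The $\varepsilon$-typical kernels of any given size have $\hw\le\e^{o_\varepsilon(1)L}$.
\end{lemma}

\begin{proof}
There are polynomially many choices of $N$. Fix one, and sum \eqref{eq:coloured} over $(c_u)$, after inserting a factor $d$ per stub and $r_\xi$ per half-edge of colour $(\xi,\xi')$. The vector $c_u$ of a good vertex is determined by its type, so a good vertex contributes at most $V/y$. Any other vertex contributes at most a constant, and the set of these vertices can be chosen in $\e^{o_\varepsilon(1)L}$ ways. Therefore,
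\[
\hw\le \e^{o_\varepsilon(1)L}\,\frac{(LV)^v}{v!}\prod_{\xi,\xi'}\Big(\frac{N_{\xi\xi'}}{\e Lr_\xi r_{\xi'}}\Big)^{N_{\xi\xi'}/2}\e^{-L(V-E)}=\e^{o_\varepsilon(1)L}. \qedhere
\]
\end{proof}

\section{Proof: The kernel as the giant of a larger graph}\label{sec:upper}

This section is devoted to the following upper bound.

\begin{proposition}[Upper bound for kernels]\label{prop:upper}
Fix a tuning and a sequence of sizes $L(V,E,S)+o(L)$. The kernels of these sizes that have a factor satisfy $\hw\le\e^{o(L)}$.
\end{proposition}

We prove this at the end of the section. Until then, we assume that $s>0$.

\head{The larger graph and its giant.}
Put $\Lambda=\psi(0)>b$ and $d_0=\psi(\Lambda)$. By Lemma \ref{lem:psi}, $0<d_0<a$. Let
\[
\Lambda_1=\Lambda-d_0=\kappa\e^{b-\Lambda}(\e^\Lambda-1-\Lambda),\qquad
V_1=\kappa\e^{b-\Lambda}(\e^\Lambda-1-\Lambda-\tfrac12\Lambda^2).
\]
Let $\Gamma$ be a uniform kernel of size $L(V_1,\Lambda_1^2/2,d_0\Lambda_1)$, rounded to integers. Given its degrees and stubs, this is a configuration model. It converges locally in probability to the following branching process (see, e.g., \cite[Chapter 4]{Hof}). The number of half-edges at the root is Poisson$(\Lambda)$ conditioned to be at least three. At any other vertex, the number of further half-edges is Poisson$(\Lambda)$ conditioned to be at least two. Each of these half-edges is independently a stub with probability $d_0/\Lambda$.

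Let $A$ be a set of vertices of $\Gamma$. A half-edge at a vertex outside $A$ is \emph{free} if it does not lead to $A$; in particular, stubs are free. The \emph{piece} of $(\Gamma,A)$ consists of the vertices outside $A$ with at least three free half-edges, together with these free half-edges. Those without a partner in the piece are its stubs. The piece is thus a kernel.

Let $A_t$ be the set of vertices that receive at least three messages $1$ at time $t$ of the iteration on $\Gamma$. These sets increase with $t$.

\begin{lemma}[The giant is typical]\label{lem:giant}
For each $\varepsilon>0$ there is an $R$ such that, with high probability, $|A_{2R}\setminus A_R|\le\varepsilon L$ and the piece of $(\Gamma,A_{2R})$ is $\varepsilon$-typical.
\end{lemma}

\begin{proof}
Label the edges of the piece by the messages at time $R$. On the limiting tree, the messages and the sets $A_R$ converge almost surely as $R\to\infty$, and the degrees in $\Gamma$ are uniformly integrable. By Lemma \ref{lem:balance}, it therefore suffices to prove the following on the tree, for the limiting messages and $A=\bigcup_tA_t$: all vertices of the piece are good, and the root is a vertex of the piece of type $\tau$ with probability $\nu(\tau)/V_1$.

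Consider a property of a half-edge that depends only on the subtree behind it, and call $\Lambda$ times its probability its \emph{rate}. Split the half-edges into classes of rates $t_1,\dots,t_p$. The half-edges that lead to a vertex with $i_1,\dots,i_p$ further half-edges in these classes, where $\sum_ji_j\ge2$, then have rate
\begin{equation}\label{eq:rate}
\kappa\e^{b-\Lambda}\prod_j\frac{t_j^{i_j}}{i_j!}.
\end{equation}
If $\sum_ji_j\ge3$, then \eqref{eq:rate} is also $V_1$ times the probability that the root has these numbers of half-edges.

If non-zero messages have rate $t$ at some time, then one step later the message $1$ has rate
\[
d_0+\kappa\e^{b-\Lambda}\big((1+t)\e^{\Lambda-t}-1-\Lambda\big)=\psi(t).
\]
In the same way, if $1$ has rate $t$, then one step later non-zero messages have rate $\psi(t)$. The initial rate of $1$ is $d_0<a$. By Lemma \ref{lem:psi}, the limiting rates of $1$, $*$ and $0$ are therefore $a$, $s$ and $\Lambda-b$. Call a message $0$ \emph{weak} if its sender receives $1$ on exactly two other half-edges, and \emph{strong} otherwise. By \eqref{eq:rate}, weak zeros have rate $z$. Summing \eqref{eq:rate} over the number of strong zeros replaces the prefactor $\kappa\e^{b-\Lambda}$ by $y$.

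We now identify the piece. A vertex of $A$ sends only zeros. A vertex that receives at most one non-zero message sends only ones, so all its zeros come from $A$, and it is not in the piece. A vertex that receives at least two non-zero messages never answers a $0$ with a $1$, so a zero at this vertex comes from $A$ if and only if it is strong. Hence a vertex lies in the piece if and only if its type is admissible once its strong zeros are discarded. Discarding them does not change what it sends.

Finally, consider a free half-edge at a vertex of the piece, leading to a vertex $u$. If it receives $*$ or a weak $0$, then $u$ receives two other non-zero messages and lies in the piece. So all stubs of the piece receive $1$, and all its vertices are good. If the half-edge receives $1$, then the answer is non-zero. In that case $u$ lies in the piece if and only if its other half-edges receive exactly one non-zero message and at least one weak zero. This has rate $yb(\e^z-1)=q$, which leaves rate $a-q=d$ for the stubs of the piece. The claim now follows from \eqref{eq:rate} at the root.
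\end{proof}

\head{Exchanging the giant.}
Given $(\Gamma,A)$, we may reassign the half-edges of the piece to the vertices of the piece, in any way that gives each of these vertices at least three of them. This yields a kernel $\Gamma'$ of the same size as $\Gamma$, and we call $(\Gamma',A)$ \emph{equivalent} to $(\Gamma,A)$. Each equivalence class is in bijection with the set of all kernels that have the size of its piece. Our key observation is that a feasible piece can be located again after the exchange.

\begin{lemma}[Recovering a feasible giant]\label{lem:recover}
Let $A=A_{2R}$ and $X=A_{2R}\setminus A_R$ be computed in $\Gamma$. Suppose that $(\Gamma',A)$ is equivalent to $(\Gamma,A)$ and has a feasible piece. Run the iteration on $\Gamma'$, modified so that the vertices of $X$ always send $0$. Then $A$ is the union of $X$ and the set of vertices that eventually receive at least three messages $1$.
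\end{lemma}

\begin{proof}
Call a vertex \emph{needy} if it lies outside $A$ and has at most one free half-edge. The half-edges at needy vertices and at vertices of $A$ are the same in $\Gamma$ and $\Gamma'$. We first prove the following claim by induction on $t\le R$.

\smallskip
\emph{Let $h$ be a half-edge at a vertex of $A_{2R-t}$ that receives $1$ at time $t$ in $\Gamma$. Then $h$ is a stub or leads to a needy vertex, and $h$ eventually receives $1$ in $\Gamma'$.}
\smallskip

This is clear for stubs, so let $h$ have a partner $h'$ at a vertex $u$. In $\Gamma$, all but at most one of the other half-edges at $u$ receive $0$ at time $t-1$. Let $u'$ be the sender of such a zero. Then two other half-edges at $u'$ receive $1$ at time $t-2$. Since $h'$ receives $0$ at time $2R-t+1$, the vertex $u$ sends only ones from then on. It follows that $u'\in A_{2R-(t-2)}\subseteq A$. As $u$ never receives three ones, $u$ is needy. By the induction hypothesis, each such $u'$ eventually sends its zero to $u$ in $\Gamma'$, and then $u$ sends $1$ along $h'$. This proves the claim.

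Taking $t=R$, we see that each vertex of $A_R$ eventually receives three ones in $\Gamma'$, and that it has three half-edges that are stubs or lead to needy vertices.

For the converse, take a consistent labelling of the piece of $(\Gamma',A)$. Extend it to all half-edges at vertices outside $A$, by giving label $0$ to those that lead to $A$ and label $1$ to the free half-edges outside the piece. Every vertex outside $A$ then has at most two labels $1$, and a needy vertex has at most one. We show by induction on time that each of these half-edges $h$ receives either $*$ or its label in $\Gamma'$. This is trivial for stubs of $\Gamma'$, and otherwise there are three cases.
\begin{itemize}
\item The partner of $h$ is at a vertex of $A$. By induction, needy vertices have not sent $0$, so no vertex of $A_R$ sends $1$. Neither does a vertex of $X$.
\item Both $h$ and its partner belong to the piece. Then the statement follows from the induction hypothesis and the consistency of the labelling.
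\item In the remaining case, $h$ and its partner both have label $1$. The sender has at most one other label $1$, so it does not send $0$.
\end{itemize}
Thus no vertex outside $A$ ever receives three ones.
\end{proof}

\head{Proof of Proposition \ref{prop:upper}.}
Suppose first that $s=0$. The labelling given by a factor has $N_{11}=2v-k$ and $N_{00}=2\ell-N_{11}$. The kernel is therefore $o(1)$-typical, and Lemma \ref{lem:typical} applies.

Now let $s>0$. Fix $\varepsilon>0$, take $R$ from Lemma \ref{lem:giant}, and let $T$ be the number of all kernels of the size of $\Gamma$. Consider the equivalence classes of the pairs $(\Gamma,A_{2R})$ for which $\Gamma$ satisfies the conclusion of that lemma. For such a class $K$, let $\mathrm{typ}(K)$ and $\mathrm{fea}(K)$ be the numbers of $\varepsilon$-typical and of feasible kernels that have the size of its piece. Then
\[
\sum_K\mathrm{typ}(K)\ge T/2\qquad\text{and}\qquad \sum_K\mathrm{fea}(K)\le \e^{o_\varepsilon(1)L}\,T .
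\]
The first bound is Lemma \ref{lem:giant}. The second holds because, by Lemma \ref{lem:recover}, each pair $(\Gamma',A)$ that it counts is determined by $\Gamma'$ and a set of at most $\varepsilon L$ vertices. Hence some class has $\mathrm{fea}(K)\le\e^{o_\varepsilon(1)L}\mathrm{typ}(K)$. By Lemma \ref{lem:typical}, the feasible kernels of \emph{some} size within $\varepsilon L$ of $L(V,E,S)$ have $\hw\le\e^{o_\varepsilon(1)L}$.

It remains to reach the prescribed size $(v,\ell,k)$. Apply the above at scale $(1+\eta)L$, with $\varepsilon$ much smaller than $\eta$. Write the resulting size as $(v,\ell,k)+(v',\ell',k')$, so that $(v',\ell',k')=\eta L(V,E,S)+O(\varepsilon L)$. In particular, $3v'<2\ell'+k'=O(v')$ and $k'<2v'$.

The feasible kernels of size $(v',\ell',k')$ have weight at least $(v')^{\ell'-v'}\e^{-O(v')}$. Indeed, if $k'$ is even, give each vertex two half-edges with label $1$, let $k'$ of these be stubs, and spread the remaining half-edges evenly with label $0$. Then apply \eqref{eq:coloured}, and divide by the bound $2^{\ell'}$ on the number of such labellings of one kernel. If $k'$ is odd, first set aside one vertex with a stub and a loop labelled $*$.

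A disjoint union of feasible kernels is feasible. So the product of the weights of the feasible kernels of sizes $(v,\ell,k)$ and $(v',\ell',k')$ is at most $\binom{v+v'}{v'}$ times the weight at the sum of these sizes. This gives $\hw\le\e^{(o_\varepsilon(1)+o_\eta(1))L}$ at size $(v,\ell,k)$. Let $\varepsilon\searrow0$ and then $\eta\searrow0$. \qed

\section{Proof: Many kernels have an approximate factor}\label{sec:lower}

We next match Proposition \ref{prop:upper} from below, also at sizes close to the tuned one.

\begin{proposition}[Lower bound for kernels]\label{prop:lower}
Fix a tuning, and let $(V',E',S')$ lie at a sufficiently small distance $\varepsilon\ge0$ from $(V,E,S)$. There are sizes $L(V',E',S')+o(L)$, with an even number of stubs, at which the kernels with a partial factor of deficiency $o(L)$ satisfy
\[
\hw\ge\e^{-C\varepsilon^2L-o(L)} .
\]
Here $C$ depends only on the tuning.
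\end{proposition}

We use the following special case of a theorem of Leconte, Lelarge and Massouli\'e \cite{LLM}; see also \cite{Lelarge}. For a random pair $(D,W)$ of positive integers with finite means, put
\[
M(x)=\expec\min\{W,\Bin(D,x)\},\qquad
g(x)=\frac{M'(x)}{\expec D}=\frac{\expec\big[D\,\mathbf 1\{\Bin(D-1,x)<W\}\big]}{\expec D}.
\]

\begin{theorem}[Maximum allocations \cite{LLM}]\label{thm:LLM}
Consider finite bipartite graphs with vertex capacities. Suppose that they converge locally to the unimodular Galton--Watson tree in which degree and capacity have joint law $(D,W)$ on both sides. Then the largest number of edges in a subgraph that respects the capacities, divided by the number of vertices on one side, converges to the infimum of
\[
M(x)+\expec\big[W\,\mathbf 1\{\Bin(D,x')>W\}\big]
\]
over all $x,x'\in[0,1]$ with $x'=g(x)$ and $x=g(x')$.
\end{theorem}

\begin{lemma}[The undecided part can be completed]\label{lem:core}
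Fix a tuning with $s>0$. Let $\prob(D=j,W=2-i)$ be proportional to $a^is^j/j!$, for $i\in\{0,1\}$ and $j\ge3-i$. Consider a configuration model on $v\to\infty$ vertices whose degrees and capacities converge to $(D,W)$ in law and in mean. With high probability, it has a subgraph that respects the capacities and leaves only $o(v)$ of the total capacity unused.
\end{lemma}

\begin{proof}
Summing the series and using \eqref{eq:tuning} gives
\[
g(x)=\frac\kappa s\big((1+a+sx)\e^{s(1-x)}-1-b\big),\qquad\text{that is,}\qquad a+sg(x)=\psi(a+sx).
\]
By Lemma \ref{lem:psi}, the fixed points of $g\circ g$ are $0<x^*<1$, and $g(g(x))<x$ on $(0,x^*)$. We have $\expec[W\mathbf 1\{\Bin(D,x')>W\}]=M(x')-x'g(x')\expec D$. At a fixed point $x$, the expression in Theorem \ref{thm:LLM} therefore equals
\[
F(x)=M(x)+M(g(x))-xg(x)\expec D .
\]
Here $F(0)=F(1)=\expec W$, and $F'(x)=g'(x)\big(g(g(x))-x\big)\expec D>0$ on $(0,x^*)$. The infimum is thus $\expec W$.

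Apply Theorem \ref{thm:LLM} to the bipartite double cover of the configuration model, and average over the two copies of each edge. This gives edge values in $[0,1]$ that use all but $o(v)$ of the capacity. At an optimal extreme point of this linear program, the non-integral edges form vertex-disjoint odd cycles, and rounding loses one unit of capacity per cycle. Since the local limit is a tree, any family of vertex-disjoint cycles has $o(v)$ members.
\end{proof}

\head{Proof of Proposition \ref{prop:lower}.}
We count kernels with a consistent labelling, show that the labelling is almost determined by the kernel, and then construct the partial factor.

\smallskip
\emph{Step 1: the vertex types.} We choose masses $\nu'$ with totals $(V',E',S')$. If $s>0$, start from $(V'/V)\nu$, and move signed amounts $O(\varepsilon)$ of mass from the type $(2,0,0,1)$ to the types $(2,0,0,2)$ and $(1,1,0,1)$. These two moves change the numbers of edges and stubs in linearly independent directions. They involve only the colours $(0,0)$ and $(1,1)$, so opposite colours still have equal mass. If $s=0$, let $\nu'/V'$ be the product law described before \eqref{eq:planted}, for the shape $(\delta',\sigma')$ of $(V',E',S')$. In both cases,
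\[
\mathrm{KL}(\nu'\mid\nu):=\sum_\tau\Big(\nu'(\tau)\log\frac{\nu'(\tau)}{\nu(\tau)}-\nu'(\tau)+\nu(\tau)\Big)=O(\varepsilon^2).
\]

Take $\lfloor L\nu'(\tau)\rfloor$ vertices of each type $\tau$, and colour each half-edge by what it receives and sends. By adding $o(L)$ vertices, we make opposite colours equally frequent and make all $N_{\xi\xi}$ and $k$ even. For $s>0$, the types $(0,1,2,0)$, $(1,0,1,1)$, $(1,0,2,1)$ and $(2,0,1,0)$ restore the balance, and $(1,1,0,1)$, $(2,0,0,1)$, $(0,0,3,0)$ and $(1,0,2,0)$ correct the parities. For $s=0$, only $(1,1,0,1)$ and $(2,0,0,1)$ are needed.

Let $n_\tau$ be the resulting type counts. By \eqref{eq:coloured}, the consistently labelled kernels with these counts have normalised weight
\[
\Big(\e^{-LV}\prod_\tau\frac{(L\nu(\tau))^{n_\tau}}{n_\tau!}\Big)
\Big(\e^{LE}P(N)\prod_{\xi,\xi'}(Lr_\xi r_{\xi'})^{-N_{\xi\xi'}/2}\Big).
\]
By Stirling's formula, the first factor is $\e^{-L\,\mathrm{KL}(\nu'\mid\nu)+o(L)}$. The second is at least $\e^{-o(L)}$, because $t\log(t/t')-t+t'\ge0$. A uniform such labelled kernel is a coloured configuration model, and converges locally in probability to the corresponding multi-type branching process \cite{BC}.

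\smallskip
\emph{Step 2: forgetting the labels.} The \emph{reasons} for a label $0$ are the two other half-edges at its sender that have label $1$. The reasons for a label $1$ on an edge are the other half-edges at its sender that have label $0$. Stubs have no reasons. The iteration never contradicts a consistent labelling, and it reproduces every label $0$ or $1$ whose tree of iterated reasons is finite.

Let $s>0$. For $\varepsilon=0$, a label $1$ on an edge has on average $z/(1-\e^{-z})$ reasons, and a label $0$ has on average $2q/a$ reasons that are not stubs. Neither mean depends on the label of the partner, and their product is $\rho<1$. The mean matrix, indexed by colours, is continuous in $\nu'$. So the tree of reasons is subcritical for small $\varepsilon$ as well. With high probability, the labelling then differs from the limit of the iteration in only $o(L)$ places. A kernel has at most $\e^{o(L)}$ such labellings.

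Let $s=0$, and let $z'$ be the Poisson parameter of $\nu'$. Let $\theta$ be the probability that a half-edge with label $1$, possibly a stub, has an infinite tree of reasons. Then
\[
\theta=\Big(1-\frac{\sigma'}2\Big)\frac{1-\e^{-z'(2\theta-\theta^2)}}{1-\e^{-z'}}
\le(2-\sigma')(\delta'-2)\Big(\theta-\frac{\theta^2}2\Big).
\]
By \eqref{eq:planted}, $(2-\sigma')(\delta'-2)\le1+O(\varepsilon)$, so that $\theta=O(\varepsilon)$. The two halves of an edge have the same label and, given this label, independent trees of reasons. With high probability, the iteration therefore determines the labels of all but $O(\varepsilon^2)L+o(L)$ edges. A kernel has at most $\e^{O(\varepsilon^2)L+o(L)}$ such labellings.

\smallskip
\emph{Step 3: the partial factor.} Take all stubs, and all edges with a label $1$ on at least one side. If $s=0$, this is a factor. If $s>0$, it contains exactly two half-edges at each vertex, except at the vertices with $h+i\le1$ and $h+i+j\ge3$, where it contains $h+i$. These exceptional vertices have $j$ half-edges of colour $(*,*)$, and no other vertex has any. The edges of this colour, with capacities $2-h-i$, thus form a configuration model as in Lemma \ref{lem:core}, whose law is not affected by the moves in Step 1. That lemma yields a partial factor of deficiency $o(L)$ with high probability. \qed

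\section{Proof: From kernels to Hamiltonian graphs}\label{sec:completion}

The kernel of a Hamiltonian graph with $m>n$ edges is obtained by deleting the vertices of degree two, where half-edges that lose their partner become stubs. It has a factor, and its size satisfies $m=\ell+n-v+k/2$. For even $k>0$, put
\[
B=n!\,(k-1)!!\binom{n-v-1}{k/2-1}.
\]

\head{Closing the cycle.}
The next lemma plays the role that switchings play in \cite{BDH}.

\begin{lemma}[Kernels versus Hamiltonian graphs]\label{lem:close}
Let $m=\ell+n-v+k/2$.
\begin{enumerate}
\item[(a)] Let $\cF$ be the family of kernels of size $(v,\ell,k)$ with a factor. At most $Bw(\cF)$ Hamiltonian graphs on $[n]$ have a kernel of this size.
\item[(b)] Let $n<m=O(n)$, and let $\cF$ be the family of kernels of size $(v,\ell,k)$ with a partial factor of deficiency at most a given $o(n)$. If $Bw(\cF)\ge n^m\e^{-O(n)}$, then $H(n,m)\ge\e^{-o(n)}Bw(\cF)$.
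\end{enumerate}
\end{lemma}

\begin{proof}
View a multigraph on $[n]$ as a sequence of $m$ oriented edges, and give each sequence mass $1/(2^mm!)$. A simple graph then has total mass $1$. Starting from a kernel in $\cF$, pair the stubs, insert a non-empty path of vertices of degree two into each pair, and distribute the vertex labels. The resulting multigraphs have total mass $Bw(\cF)$, which proves (a).

In (b), each of these multigraphs has a subgraph of maximum degree at most two with $n-o(n)$ edges. Fix a small $\varepsilon>0$. In a uniform sequence of $m$ edges, the expected number of sets of $t$ edge-disjoint cycles of length at most $1/\varepsilon$ is at most $C_\varepsilon^t/t!$. All sequences together have mass $n^m\e^{O(n)}$. We may therefore discard those with $\varepsilon^2n$ such cycles, and keep at least half of the mass $Bw(\cF)$.

In each remaining multigraph, delete at most $\varepsilon n$ edges to make the girth larger than $1/\varepsilon$. What is left is simple, and contains a spanning union of exactly $j=\lceil3\varepsilon n\rceil$ vertex-disjoint paths. By deleting further edges outside these paths, we obtain a simple graph $G_0$ with exactly $m-j$ edges. Each $G_0$ arises from mass at most $n^{2j}/j!$.

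For each $G_0$, fix the $j$ paths. There are at least $(j-1)!/2$ sets of $j$ pairs of vertices that join them into a Hamilton cycle. Add such a set to $G_0$, and add arbitrary edges if needed to reach $m$ edges. The graph $G_0$ and the added set can be recovered from the result in at most $\binom mj^2$ ways. Hence
\[
H(n,m)\ge \frac{Bw(\cF)}4\cdot\frac{j!\,(j-1)!}{n^{2j}}\binom mj^{-2}=\e^{-o_\varepsilon(1)n}Bw(\cF). \qedhere
\]
\end{proof}

\head{Excluding degenerate kernels.}
Counting Hamiltonian graphs with $m$ edges together with a non-edge gives
\begin{equation}\label{eq:ratio}
(m+1-n)H(n,m+1)\le\Big(\binom n2-m\Big)H(n,m)\le(m+1)H(n,m+1).
\end{equation}
So $H(n,m+1)/H(n,m)$ is of order $n$ as long as $m/n$ stays in a compact subset of $(1,\infty)$. We use this in an argument modelled on Kesten's pattern theorem \cite{Kesten}.

\begin{lemma}[The kernel is not degenerate]\label{lem:pattern}
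For $m/n$ in a compact subset of $(1,\infty)$, there is an $\eta>0$ such that all but an exponentially small proportion of the Hamiltonian graphs satisfy
\[
2\ell+k\ge3v+\eta n,\qquad \eta n\le k\le2v-\eta n,\qquad v+k/2\le n-\eta n/2 .
\]
\end{lemma}

\begin{proof}
Call a vertex \emph{flagged} if it has degree at least four, exactly one of its neighbours has degree two, and that neighbour has a neighbour of degree two. All inequalities hold if there are more than $t=\lfloor\eta n\rfloor$ flagged vertices. Let $H_0$ count the Hamiltonian graphs with at most $t$ flagged vertices. Below, $C$ denotes constants that do not depend on $\eta$.

In such a graph, fix a Hamilton cycle and cut it into segments $(u_1,u_2,u_3,u_4)$. At least $n/10$ segments have degree sum at most $20m/n$. Choose $t$ of them. In each chosen segment, delete all chords at $u_3$ and $u_4$, and add one new chord at $u_1$ and two at $u_2$, all leading to vertices outside the chosen segments. For small $\eta$, the new chords can be chosen in at least $(n/4)^{3t}$ ways. Each $u_2$ is now flagged.

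Adding or deleting one chord changes the number of flagged vertices by $O(1)$. The new graph therefore has at most $Ct$ of them. If $p\le Ct$ chords were deleted, then the original graph and all choices can be recovered in at most $C^tn^p$ ways. By \eqref{eq:ratio},
\[
H_0\binom{\lfloor n/10\rfloor}t\Big(\frac n4\Big)^{3t}\le\sum_{p\le Ct}C^tn^pH(n,m+3t-p)\le C^tn^{3t}H(n,m).
\]
Thus $H_0\le(C\eta)^tH(n,m)$, and it suffices to take $\eta$ small.
\end{proof}

\head{Identifying the rate.}
Fix $\lambda>0$, and let
\[
Z_n(\lambda)=\sum_mH(n,m)(\lambda/n)^m .
\]
Suppose that $(v,\ell,k)/n\to(x,\mu,u)$, with all coordinates positive and $x+u/2<1$. Write $X=1-x$ and $Y=1-x-u/2$. For any tuning and scale $L=\gamma n$, Stirling's formula and \eqref{eq:norm} give
\begin{equation}\label{eq:Xi}
(\lambda/n)^mBw(\cF)=\hw(\cF)\,\e^{\Xi(x,\mu,u)n+o(n)},
\end{equation}
where
\begin{align*}
\Xi(x,\mu,u)={}&-1+\tfrac u2\log\tfrac2\e+X\log X-Y\log Y+\big(\mu+X+\tfrac u2\big)\log\lambda\\
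&+(\mu-x)\log\gamma-x\log y-u\log d+\gamma(V-E).
\end{align*}

\begin{lemma}[The stationary point]\label{lem:stationary}
The point $\gamma(V,E,S)$ is a stationary point of $\Xi$ if and only if $\gamma=1/\lambda$, $\kappa=a/b$, and $a,s,z$ have the values assigned to $\lambda$ in the introduction. At this point,
\[
\Xi=\Phi(\lambda),\qquad \mu+X+u/2=c(\lambda)/2,\qquad X=ab\,\e^{-z}/(2\lambda).
\]
\end{lemma}

\begin{proof}
The three partial derivatives vanish if and only if
\[
\gamma\lambda=1,\qquad Y=yX,\qquad 2\lambda Y=d^2 .
\]
In that case, $d(b-d)=S=2\lambda(X-Y)=(1/y-1)d^2$, so that $d=yb$. Since $d=a-\kappa b+yb$, this says that $\kappa=a/b$. Further, $\lambda X=yb^2/2$, so that $\lambda=V+yb^2/2=s+z$. These steps can be reversed.

If $s=0$, then $\kappa=1$ and $\lambda=z=a^2/2\le\frac12$. If $s>0$, then \eqref{eq:tuning} and \eqref{eq:params} turn into \eqref{eq:a}, and $\lambda>\frac12$ by Lemma \ref{lem:mono}. Finally,
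\[
2\lambda(\mu+X+u/2)=2E+db+d(b-d)=b^2+2sz+z^2=\lambda c(\lambda),
\]
and substitution gives $\Xi=\log(\lambda/y)-(\mu+X+u/2)=\Phi(\lambda)$.
\end{proof}

\head{Proof of Theorems \ref{thm:count} and \ref{thm:prob}.}
Apply Proposition \ref{prop:lower} with $\varepsilon=0$ to the tuning of Lemma \ref{lem:stationary}. Together with Lemma \ref{lem:close}(b) and \eqref{eq:Xi}, it gives
\begin{equation}\label{eq:Zlower}
Z_n(\lambda)\ge\e^{\Phi(\lambda)n-o(n)} .
\end{equation}
With $\lambda_0=\min\{\lambda,\frac12\}$, it follows that
\[
Z_n(\lambda)\ge(\lambda/\lambda_0)^nZ_n(\lambda_0)\ge(\lambda/\e)^n\e^{\lambda_0n/2-o(n)}.
\]
On the other hand, $H(n,m)\le n!\,n^{2(m-n)}/(m-n)!$. The terms of $Z_n(\lambda)$ with $m/n$ outside a suitable compact subset of $(1,\infty)$ therefore make up an exponentially small proportion.

Let $\bar\Phi=\limsup_n n^{-1}\log Z_n(\lambda)$. Split $Z_n(\lambda)$ into polynomially many terms according to the size of the kernel. Consider any subsequence of $n$, and any sizes $(v,\ell,k)$ along it whose terms equal $\e^{\bar\Phi n+o(n)}$. Passing to a further subsequence, we may assume that $(v,\ell,k)/n\to p=(x,\mu,u)$. By Lemma \ref{lem:pattern},
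\[
2\mu+u>3x,\qquad 0<u<2x,\qquad x+u/2<1 .
\]
Proposition \ref{prop:cover} thus provides a tuning and a $\gamma>0$ with $p=\gamma(V,E,S)$. Form $\Xi$ with these parameters. Lemma \ref{lem:close}(a) and Proposition \ref{prop:upper} give $\bar\Phi\le\Xi(p)$. Lemma \ref{lem:close}(b) and Proposition \ref{prop:lower} give
\[
\bar\Phi\ge\Xi(p')-O(|p'-p|^2)\qquad\text{for all $p'$ near $p$}.
\]
Hence $p$ is a stationary point of $\Xi$. By Lemma \ref{lem:stationary}, the point $p$ is determined by $\lambda$, and $\bar\Phi=\Phi(\lambda)$. In view of \eqref{eq:Zlower}, we conclude that
\begin{equation}\label{eq:Z}
Z_n(\lambda)=\e^{\Phi(\lambda)n+o(n)} .
\end{equation}
Moreover, the graphs for which $(v,\ell,k)/n$ lies outside any fixed neighbourhood of $p$ contribute an exponentially small proportion of $Z_n(\lambda)$.

In particular, if Hamiltonian graphs are sampled with weights $(\lambda/n)^m$, then $2m/n\to c(\lambda)$ in probability. Since $m$ is stochastically increasing in $\lambda$, the function $c$ is non-decreasing. It is continuous, it equals $2+\lambda$ for $\lambda\le\frac12$, and for $\lambda>\frac12$ it is an unbounded analytic function of $s$. So it is an increasing bijection onto $(2,\infty)$.

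It also follows that $H(n,\tilde m)(\lambda/n)^{\tilde m}=\e^{\Phi(\lambda)n+o(n)}$ for some $\tilde m=c(\lambda)n/2+o(n)$. By \eqref{eq:ratio}, the same holds for every $m=\tilde m+o(n)$. This proves Theorem \ref{thm:count}.

The probability in Theorem \ref{thm:prob} equals $(1-\lambda/n)^{\binom n2}Z_n\big(\lambda/(1-\lambda/n)\big)$. As $Z_n$ is increasing and $\Phi$ is continuous, that theorem follows from \eqref{eq:Z}. \qed

\head{Proof of Corollary \ref{cor:structure}.}
The graphs with $m$ edges carry a proportion $\e^{-o(n)}$ of $Z_n(\lambda)$. So the kernel of $G_n$ satisfies $(v,\ell,k)/n\to p$ in probability, and (a) follows from the value of $X$ in Lemma \ref{lem:stationary}.

For (b), let $\lambda_1=c-2$ and $\Phi_1(t)=\log t-1+t/2$. The number of pairs of a graph with $m$ edges and one of its Hamilton cycles is $(n/\lambda_1)^m\e^{\Phi_1(\lambda_1)n+o(n)}$. For $c\le\frac52$, this equals $\e^{o(n)}H(n,m)$.

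For $c>\frac52$, we have $H(n,m)\le(n/\lambda_1)^mZ_n(\lambda_1)$, so it suffices to show that $\Phi<\Phi_1$ on $(\frac12,\infty)$. The concentration of $m$ gives $\lambda\Phi'(\lambda)=c(\lambda)/2$, while $\lambda\Phi_1'(\lambda)=(2+\lambda)/2$. For $\lambda>\frac12$, equation \eqref{eq:a} yields
\[
2+\lambda-c(\lambda)=\frac a{\lambda b}\Big(a(\e^s-1-s)+2\big(\e^s-1-s-\tfrac12s^2\big)\Big)>0 .
\]
Since $\Phi(\frac12)=\Phi_1(\frac12)$, the claim follows. \qed

\section{Proof: Properties of the tunings}\label{sec:calculus}

\head{Proof of Lemma \ref{lem:psi}.}
We use the Schwarzian derivative, as in the theory of interval maps \cite{Singer}. A function $f$ with $f'\ne0$ has negative Schwarzian derivative precisely when $|f'|^{-1/2}$ has positive second derivative, and this property is preserved under composition. It holds for $\psi$ on $(0,\infty)$, because $\psi'(t)=-\kappa t\e^{b-t}$. As $\psi\ge a>0$ on $[0,b]$, the function $(\Theta')^{-1/2}$ is therefore strictly convex on $(0,b]$.

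The decreasing map $\psi$ has a fixed point $t^*\in(a,b)$, and $\Theta$ fixes $a$, $t^*$ and $b$. By Rolle's theorem, $\Theta'=1$ at some $t_1\in(a,t^*)$ and some $t_2\in(t^*,b)$. By strict convexity, $\Theta'>1$ on $(t_1,t_2)$, and $\Theta'<1$ on $(0,t_1)$ and on $(t_2,b]$. This gives the stated signs of $\Theta(t)-t$, and shows that $\rho=\psi'(a)\psi'(b)=\Theta'(a)<1$. \qed

\head{Proof of Proposition \ref{prop:cover}.}
Denote the target shape by $(\delta_0,\sigma_0)$, and let $\sigma_c(\delta)=2-1/(\delta-2)$. If $\sigma_0\ge\sigma_c(\delta_0)$, take $s=0$, solve \eqref{eq:planted} for $z$ and $\kappa$, and put $a=\sqrt{2z/\kappa}$. Then $\kappa^2a^2=\rho\le1$, as required.

Suppose that $\sigma_0<\sigma_c(\delta_0)$. Write $a=\theta b$ and $s=(1-\theta)b$, and define $\kappa$ by \eqref{eq:tuning}. The shape $(\delta,\sigma)$ extends continuously to $(b,\theta)\in(0,\infty)\times[0,1]$, with $\delta>3$ throughout. At $\theta=0$ we have $\sigma=0$. At $\theta=1$ we have $\kappa=1/a$, so that $\rho=1$ and $\sigma=\sigma_c(\delta)$ by \eqref{eq:planted}.

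The bracket in \eqref{eq:tuning} lies between $a(\e^s-1)$ and $(1+a)(\e^s-1)$. Hence
\[
\frac{a^2}{2(1+a)}\le z\le\frac{a(1+s)}2 .
\]
Under $\nu/V$, the triple $(h+i,j,l)$ consists of independent Poisson variables with means $a,s,z$, conditioned to be admissible. Every admissible type of degree at least four arises from an admissible type by adding a half-edge. So the total mass of each degree above three is at most $b+z$ times that of the previous degree, and $\delta\to3$ as $b\to0$, uniformly in $\theta$. Given $h+i$, admissibility is an increasing event in $(j,l)$. By Harris's inequality, $\delta\ge s+z$, which tends to infinity as $b\to\infty$, again uniformly in $\theta$.

The Poincar\'e--Miranda theorem, applied on a rectangle $[b_0,b_1]\times[0,1]$, now gives a common zero of the functions
\[
\delta-\delta_0\qquad\text{and}\qquad\frac{\sigma}{\sigma_c(\delta)}-\frac{\sigma_0}{\sigma_c(\delta_0)} .
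\]
This zero has $0<\theta<1$, so it is a tuning of shape $(\delta_0,\sigma_0)$. \qed

\medskip
We close by checking that the parameters in the introduction are well defined.

\begin{lemma}[Monotonicity of $s+z$]\label{lem:mono}
With $a$ and $z$ as in \eqref{eq:a}, the map $s\mapsto s+z$ is an increasing bijection from $(0,\infty)$ to $(\frac12,\infty)$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:a} reads $a(1+a)(\e^s-1)-2as-s^2=0$. The left-hand side is positive at $a=1$. For $s<1$, its value at $a=1-s$ is $(2-s)((1-s)\e^s-1)<0$. Hence $a<1<b$, where $b=a+s$, and $s+z\to\frac12$ as $s\to0$. It remains to show that $\dot z>-1$, where a dot denotes the derivative in $s$.

Differentiating $\e^s=(a+b^2)/(a+a^2)$ gives
\[
\frac{\dot a}a=-\frac{(1+a)\big(s^2-(1-a)(a+2s)\big)}{s(2a^2+s+2as)}>-\frac{(1+a)s}{2a^2+s+2as}>-\frac sb,
\]
where the last step is equivalent to $b>1$. Therefore,
\[
\frac{\dot z}z=1-\frac1b+\Big(3-\frac ab\Big)\frac{\dot a}a>-2+\frac{3a-1}b .
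\]
The triple $(a,s,a/b)$ is a tuning with $\rho=2z$, so $2z<1$ by Lemma \ref{lem:psi}. If $a\ge\frac13$, we conclude that $\dot z>-2z>-1$.

If $a<\frac13$, then $\dot z>-3z$. Since $a\e^s=(a+b^2)/(1+a)\le b^2$, we have $ab\le b^3\e^{a-b}\le27\e^{-8/3}<2$. Thus $2z=a^3\e^s/b\le a^2b<\frac23$, and again $\dot z>-1$.
\end{proof}

\end{document}
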